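\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Statistics of Local Density of States Fluctuations from the Ballistic to the Diffusive Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fine structure seen by a resonant-tunneling spectrometer is derived rigorously for a three-dimensional Anderson model in the limit of weak disorder. The energy derivative of the local density of states is shown to be a Gaussian random function of energy and magnetic field. Its correlation function is obtained explicitly for any ratio of the spectrometer width to the elastic scattering rate. Breaking time-reversal symmetry reduces the variance by a factor that falls from two to one as this ratio grows.
\end{abstract}

\maketitle

Electron waves that return to a point of a disordered conductor imprint a sample-specific pattern on the local density of states (LDOS) \cite{ler}. Schmidt {\em et al.} imaged this pattern by resonant tunneling through a localized level \cite{sch}. From order-of-magnitude estimates they attributed it to orbits on the scale of the mean free path $l$. The quantitative theory developed afterwards gives the pair correlation function in the diffusion approximation, which requires orbits much longer than $l$ \cite{fal,kon}. Ballistic returns have been treated for a two-dimensional gas with smooth disorder \cite{rud}, and single scattering has been studied for classical waves \cite{sha,rib}. These theories sum selected diagrams. Rigorous work at weak disorder has established kinetic and diffusive transport \cite{esy} and the concentration of the Green function about its mean \cite{bdh}, and a proof of diffusion at fixed disorder has been proposed \cite{gao}. Gaussian fluctuations have been proved for the four-dimensional white-noise operator \cite{gab}. To our knowledge, the probability law of the pattern in a three-dimensional (3D) metal has not been derived.

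In this letter, we determine this law in the limit $kl\to\infty$, with $k$ the electron wave number. The result covers orbits of every length, any spectrometer width $\gamma$ in units of the scattering rate $1/\tau$, and any magnetic field in units of $1/l^2$. No class of diagrams is assumed to be negligible. We expand the Green function in Wick polynomials of the disorder and prove that the expansion converges uniformly in the disorder strength. Each term is then evaluated as an oscillatory sum over polygons.

The conductor is a cubic lattice with unit spacing, and $\hbar=e=2m^*=1$. Its dispersion ${\cal E}({\bf p})$ is smooth, even and periodic, equal to ${\bf p}^2$ for $|{\bf p}|\le3/2$ and larger than $2$ elsewhere in the Brillouin zone. With $t(x)$ the Fourier coefficients of ${\cal E}$, the Hamiltonian is
\begin{equation}
H=K_B+\lambda\xi,\qquad (K_B)_{xy}=t(x-y)e^{i\theta_{xy}},\qquad \theta_{xy}=\tfrac12B\cdot(x\times y).
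\end{equation}
The site energies $\xi_x$ are independent standard Gaussians. We fix $E=k^2$ with $0<k\le1$ and put $v=2k$, $l=4\pi/\lambda^2$ and $\tau=l/v$. The clean density of states is $\nu_0=k/4\pi^2$, with slope $\nu_0'=1/4\pi^2v$. Let $G=(H-z)^{-1}$, and let a prime denote $d/dz$. A spectrometer at the origin with energy ${\rm Re}\,z$ and width $\gamma=2\,{\rm Im}\,z$ carries a current proportional to $\nu={\rm Im}\,G_{00}/\pi$, so the differential conductance measures $\nu'$ \cite{sch,fal}. We study
\begin{equation}
Y(\zeta,b)=4\pi v\,\big(G_{00}'-\langle G_{00}'\rangle\big),\qquad z=E+\zeta/\tau,\quad B=b/l^2,\quad {\rm Im}\,\zeta>0,
\end{equation}
whose imaginary part is $\delta\nu'/\nu_0'$.

The result is expressed through closed random flights $0=U_0,U_1,\dots,U_n,U_{n+1}=0$. Their segments are $r_j=|U_{j+1}-U_j|$, their length is ${\cal L}=\sum_jr_j$, and their vector area is $S=\frac12\sum_jU_j\times U_{j+1}$. For ${\rm Re}\,s>0$ define $\Psi=\sum_{n\ge1}\Psi_n$, where
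\begin{equation}
\Psi_n(s,b)=2\pi\int d^3U_1\cdots d^3U_n\;{\cal L}^2e^{-s{\cal L}+ib\cdot S}\prod_{j=0}^n\frac{e^{-r_j}}{4\pi r_j^2}.\label{psi}
\end{equation}
{\em As $\lambda\to0$, any finite family $Y_i=Y(\zeta_i,b_i)$ converges in distribution to a centered complex Gaussian family. The second moments converge as well: $\langle Y_1Y_2\rangle\to0$ and $\langle Y_1\overline{Y}_2\rangle\to2C$, where}
\begin{equation}
C=\Psi(s,b_1-b_2)+\Psi(s,b_1+b_2)-\frac1{1+s},\qquad s=-i(\zeta_1-\overline\zeta_2).\label{main}
\end{equation}
{\em In particular, $\langle\delta\nu_1'\delta\nu_2'\rangle/\nu_0'^2\to{\rm Re}\,C$. For each $b$, the convergence in distribution also holds in the space of analytic functions of $\zeta$.} For a fixed width and an energy difference $\Delta E$, one has $s=(\gamma-i\Delta E)\tau$.

The function $\Psi$ can be made explicit. Direct integration gives $\Psi_1=1/(1+s)$ for every $b$. At $b=0$, the Fourier transform of one segment is $\Pi=q^{-1}\arctan[q/(1+s)]$, and ${\cal L}^2$ acts as $\partial_s^2$. Since $|\Pi|\le1/(1+{\rm Re}\,s)$, the series converges, and absolutely so for all $b$. Its sum is
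\begin{equation}
\Psi(s,0)=\frac2\pi\int_0^\infty\frac{q^2\,dq}{[(1+s)^2+q^2]^2}\left[\frac1{(1-\Pi)^3}+\frac{1+s}{(1-\Pi)^2}-(1+s)\right].\label{zero}
\end{equation}
For $b\neq0$, the segment kernel with its magnetic phase is diagonal in Landau states, as in the ballistic theory of weak localization \cite{kaw}. With $L_j$ the Laguerre polynomials, this gives
\begin{align}
\Psi(s,b)&=\frac1{1+s}+\frac{|b|}{2\pi}\sum_{j\ge0}\int dq\;\partial_s^2\frac{\Pi_j^3}{1-\Pi_j},\\
\Pi_j&=\int\frac{d^3U}{4\pi U^2}\,e^{-(1+s)|U|+iqU_\parallel-|b|U_\perp^2/4}L_j(|b|U_\perp^2/2).\nonumber
\end{align}
The sum converges absolutely because the kernels of $\partial_s\Pi$, $\partial_s^2\Pi$ and $\Pi^2$ are square integrable.

We prove Eq.~(\ref{main}) in five steps, with the following conventions. Constants in $\lesssim$ are independent of $\lambda$ and uniform for $(\zeta,b)$ in compact sets. The lattice $\ell^q$ norm is $\|\cdot\|_q$, and the disorder norm is $|X|_p=\langle|X|^p\rangle^{1/p}$. The relation $X\prec\lambda^c$ means $|X|_p\lesssim\lambda^{c-\sigma}$ for all $p<\infty$ and $\sigma>0$. By Cauchy's formula, a prime costs at most a factor $\lambda^{-2}$. We write $\eta={\rm Im}\,z$, $\psi_x=G_{x0}$ and $\chi_x=G_{0x}$. Since $G_{xy}(B)=G_{yx}(-B)$, every estimate for $\psi$ has a counterpart for $\chi$. Magnetic translations carry estimates from the origin to any other site.

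We also need some standard Gaussian analysis \cite{nou,due}. Let $\partial_u=\partial/\partial\xi_u$, so that $\partial_uG_{xy}=-\lambda G_{xu}G_{uy}$, and let $\partial_u^\dagger=\xi_u-\partial_u$ be its adjoint. Let $P_n$ project onto Wick polynomials of degree $n$. Then $\partial_uP_{n+1}=P_n\partial_u$, and
\begin{align}
&|X-\langle X\rangle|_p\le C_p\big|\,\|\partial X\|_2\big|_p,\qquad |{\rm cov}(X,Z)|\le\sum_u|\partial_uX|_2|\partial_uZ|_2,\label{poi}\\
&\sum_nn|P_nX|_2^2=\sum_u|\partial_uX|_2^2,\label{num}\\
&|P_nX|_4\le3^{n/2}|P_nX|_2,\qquad |P_n(XZ)|_2\le3^{n/2}|X|_4|Z|_2.\label{hyp}
\end{align}

The first step is a rough bound on $\psi$. Let $\omega_J(x)=(1+c\lambda^2|x|)^J$. As $t$ decays faster than any power, $\|\omega_JK_B\omega_J^{-1}-K_B\|\le\eta/2$ for small $c=c(J)$. Hence, in every sample,
\begin{equation}
\|\omega_JG\omega_J^{-1}\|\le2/\eta,\qquad\|\omega_J\psi\|_2^2\le2|G_{00}|/\eta.\label{ward}
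\end{equation}
The first is the Combes--Thomas bound \cite{com}. The second follows from the imaginary part of $(\omega_J^2\psi,(H-z)\psi)$. Because $J$ is arbitrary, distances beyond $\lambda^{-2-\sigma}$ and events of probability $O(\lambda^\infty)$ contribute $O(\lambda^\infty)$ to all sums below, and we drop them. In particular, $\psi$ changes negligibly if $H$ is replaced by $\tilde H=K_0+W+\lambda\xi1_\Lambda$. Here $\Lambda$ is the ball of radius $\lambda^{-2-\sigma}$, and $W=1_\Lambda(K_B-K_0)1_\Lambda$ has norm $\lesssim\lambda^{2-\sigma}$.

We treat $\tilde H$ by the method of Ref.~\cite{bdh}, with $W$ added. Put $\tilde\eta=\lambda^{2-2\sigma}$, $\tilde z=E+i\tilde\eta$ and $A=|K_0-\tilde z|^{-1/2}$. The Tomas--Stein theorem \cite{tom} bounds the $L^2$ norm of $\hat f$ on each sphere $|{\bf p}|\approx k$ by $C\|f\|_{4/3}$. Thus $\|A\|_{4/3\to2}^2=\|A\|_{2\to4}^2\lesssim\ln(1/\lambda)$. A Gaussian series of Hermitian matrices of dimension $d$ obeys \cite{tro}
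\[
{\rm Prob}\Big(\Big\|\sum_u\xi_uA_u\Big\|>y\Big)\le2d\exp\Big(-y^2\Big/2\Big\|\sum_uA_u^2\Big\|\Big).
\]
For $\lambda A\xi1_\Lambda A$ we have $d=|\Lambda|$ and $\|\sum A_u^2\|\le\lambda^2(A^2)_{00}\|A\|^2\lesssim\lambda^{2\sigma}\ln(1/\lambda)$. Also $\|AWA\|\lesssim\lambda^\sigma$. Outside a negligible event, therefore, $\tilde G(\tilde z)=(\tilde H-\tilde z)^{-1}=A{\cal O}A$ with $\|{\cal O}\|\le2$. Inserting this in
\[
\tilde G(z)=\tilde G(\tilde z)+(z-\tilde z)\tilde G(\tilde z)^2+(z-\tilde z)^2\tilde G(\tilde z)\tilde G(z)\tilde G(\tilde z)
\]
gives $\|\tilde G(z)\|_{4/3\to4}\lesssim(\tilde\eta/\eta)\ln(1/\lambda)$. With $m=\langle G_{00}\rangle$, Eqs.~(\ref{poi}) and (\ref{ward}) now yield
\begin{equation}
\|\psi\|_4\prec1,\qquad m\prec1,\qquad G_{uu}-m\prec\lambda,\qquad\|\psi\|_2\prec\lambda^{-1}.\label{rough}
\end{equation}

The second step introduces the mean-field propagator $M=(K_B-w)^{-1}$, where $w=z+\lambda^2m$. We have $w\to E$ and ${\rm Im}\,w\ge\eta$. At $B=0$, its kernel $M^0(x)$ equals $e^{i\sqrt w|x|}/4\pi|x|$ for $x\ne0$, up to a remainder that is analytic in $w$ and decays faster than any power. This holds because ${\cal E}={\bf p}^2$ near the energy shell. Moreover, $M^0(0)\to m_0$ with ${\rm Im}\,m_0=k/4\pi$.

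In a field we compare $M$ with $M^\sharp_{xy}=e^{i\theta_{xy}}M^0(x-y)$ \cite{nen}. One finds $(K_B-w)M^\sharp=1+D$, where
\[
D_{xy}=e^{i\theta_{xy}}\sum_ut(x-u)M^0(u-y)\big[e^{iB\cdot[(x-u)\times(u-y)]/2}-1\big].
\]
The term of the sum that is linear in $B$ vanishes, since its Fourier transform is proportional to $\nabla{\cal E}\times\nabla({\cal E}-w)^{-1}$. The rest gives $|D_{xy}|\lesssim\lambda^6/\omega_J(x-y)$, so the weighted columns of $D$ have $\ell^2$ norm $\lesssim\lambda^3$. By the first bound in Eq.~(\ref{ward}), applied to $M$, the weighted columns of $M-M^\sharp=-MD$ have norm $\lesssim\lambda$. The weighted rows of $M$ therefore have norm $\lesssim\lambda^{-1}$, and Cauchy--Schwarz gives $|(MD)_{xy}|\lesssim\lambda^2/\omega_J(x-y)$. Thus
\begin{equation}
|M_{xy}|\lesssim h(x-y),\qquad h(x)=\frac1{(1+|x|)\,\omega_J(x)}.\label{h}
\end{equation}
Since $J$ is arbitrary, powers of the weight can be absorbed into $h$. From $MM^\dagger={\rm Im}\,M/{\rm Im}\,w$ and Young's inequality, $\|M\|_{2\to8}^2\lesssim\|h\|_4/\eta\lesssim\lambda^{-2}$. Interpolation with $\|M\|_{2\to2}\lesssim\lambda^{-2}$ gives $\|M\|_{2\to4}\lesssim\lambda^{-4/3}$.

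Substituting $\xi_u\psi_u=\partial_u^\dagger\psi_u-\lambda G_{uu}\psi_u$ in the equation for $\psi$ gives the exact relation
\begin{align}
&\varphi_x\equiv\psi_x-M_{x0}=(T\psi)_x+R_x,\label{sd}\\
&(T\psi)_x=-\lambda\sum_uM_{xu}\partial_u^\dagger\psi_u,\qquad R=\lambda^2M\rho,\qquad\rho_u=(G_{uu}-m)\psi_u.\nonumber
\end{align}
By Eq.~(\ref{rough}), $\|\rho\|_2\prec1$, and hence
\begin{equation}
R_0\prec\lambda,\qquad\|\omega_1R\|_4\prec\lambda^{2/3}.\label{R}
\end{equation}
As $\langle T\psi\rangle=0$, we obtain $m=M_{00}+\langle R_0\rangle\to m_0$. Consequently $|G_{uu}|\lesssim1$ outside a negligible event, and the weighted rows and columns of $G$ have $\ell^2$ norm $\lesssim\lambda^{-1}$. Also $w'\to1$, so $|M'_{xy}|\lesssim1/\omega_J(x-y)$. Finally, let $x$ and $y$ be the integer parts of $lU$ and $l\tilde U$, and put $\mu=2\pi\,{\rm Re}\,m_0/k$. Then
\begin{equation}
4\pi l\,e^{-ik|x-y|}M_{xy}\to\frac{\exp\big[(i\zeta+i\mu-\frac12)|U-\tilde U|+\frac i2b\cdot(U\times\tilde U)\big]}{|U-\tilde U|}\label{ray}
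\end{equation}
locally in $L^2$ with respect to either point. By Cauchy's formula the same is true of the $\zeta$ derivative.

The third step is the central estimate. It bounds $f(x)=|\varphi_x|_4$ without any loss of powers or logarithms of $\lambda$. Put ${\cal N}=\|\omega_1f\|_4^4$, which is finite by Eq.~(\ref{ward}). Multiply Eq.~(\ref{sd}) by $\omega_1^4\overline\varphi_x|\varphi_x|^2$, average, and sum over $x$. We move $\partial_u^\dagger$ to the other factor and use $|\partial_u(\overline\varphi_x|\varphi_x|^2)|\le3\lambda|\varphi_x|^2|G_{xu}\psi_u|$. With Eq.~(\ref{R}), this gives
\begin{equation}
{\cal N}\lesssim\lambda^2{\cal N}^{1/2}\big|\,\|Q\|_2\big|_2+\lambda^{1/2}{\cal N}^{3/4},\qquad Q_x=\sum_uh(x-u)|G_{xu}|\,\omega_1(u)^2|\psi_u|^2.
\end{equation}
Split $Q$ at $|x-u|=\epsilon l$. In the far part $h\lesssim\lambda^2/\epsilon$, so its $\ell^2$ norm is at most
\[
C\frac{\lambda^2}\epsilon\sum_u\omega_1(u)^2|\psi_u|^2\|G_{\cdot u}\|_2\lesssim\frac1{\epsilon\lambda}.
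\]
In the near part use $|\psi_u|^2\le2|\varphi_u|^2+2|M_{u0}|^2$. By Cauchy--Schwarz, the square of the term with $\varphi$ is at most
\[
C\|G_{x\cdot}\|_2^2\sum_{|u-x|<\epsilon l}h(x-u)^2\omega_1(u)^4|\varphi_u|^4 .
\]
This term thus contributes $\lesssim\epsilon^{1/2}\lambda^{-2}{\cal N}^{1/2}$ to the norm of $Q$. The term with $M$ has $|\cdot|_2$ norm $\lesssim(h^2+hf)*h^2$. Young's inequality bounds its contribution by
\[
\big(\|h^2\|_{4/3}+\|h\|_2\|f\|_4\big)\|h^2\|_{4/3}\lesssim\lambda^{-1}+\lambda^{-3/2}{\cal N}^{1/4},
\]
since $\|h\|_2\lesssim\lambda^{-1}$ and $\|h^2\|_{4/3}\lesssim\lambda^{-1/2}$. Altogether,
\[
{\cal N}\lesssim\epsilon^{1/2}{\cal N}+\epsilon^{-1}\lambda{\cal N}^{1/2}+\lambda^{1/2}{\cal N}^{3/4},
\]
with a constant independent of $\epsilon$. A small fixed $\epsilon$ gives ${\cal N}\lesssim\lambda^2$.

It is now convenient to use the norms $[F]_q=\lambda^{6/q}\|F\|_q$, which measure lengths in units of $l$. Put $a(x)=h(x)+f(x)+f(-x)$ and $a_1(x)=|\psi'_x|_4+|\chi'_x|_4$. Then $|\psi_x|_4$ and $|\chi_x|_4$ are $\lesssim a(x)$. H\"older's inequality and Cauchy's formula give
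\begin{equation}
[f]_q\lesssim\lambda^2\ \ (2\le q\le4),\qquad[a]_q\lesssim\lambda^2\ \ (2\le q<3),\qquad[a_1]_4\lesssim1,\label{a}
\end{equation}
as well as $\|a\|_3\prec1$ and $\|a\|_4\lesssim1$.

The fourth step shows that the Wick expansion of $Y$ converges uniformly in $\lambda$. Let $g(x)^2=\sum_u|\partial_u\psi_x|_2^2$ and $g_1(x)^2=\sum_u|\partial_u\psi'_x|_2^2$. We have $g^2\lesssim\lambda^2a^2*a^2$ and $g_1^2\lesssim\lambda^2a^2*a_1^2$. Young's inequality, with $a^2\in\ell^{4/3}$ and $a_1^2\in\ell^2$, gives
\begin{equation}
[g]_4\lesssim\lambda^2,\qquad[g_1]_8\lesssim1.\label{g}
\end{equation}
The mean of $\varphi$ is $\lambda^2M\langle\rho\rangle$. By Eq.~(\ref{poi}), $|\langle\rho_u\rangle|=|{\rm cov}(G_{uu},\psi_u)|\lesssim\lambda^2(a^3*a)(u)$. Hence $\|\langle\rho\rangle\|_2\prec\lambda$ and $\|\langle\varphi\rangle\|_4\prec\lambda^{5/3}$, so that $[a\langle\varphi'\rangle]_2\prec\lambda^{8/3}$. Now $|\psi'_x|_2\le|M'_{x0}|+|\langle\varphi'_x\rangle|+g_1(x)$ and $[M'_{\cdot0}]_8\lesssim1$. For any set of sites $\Omega$ it follows that
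\begin{equation}
\big[1_\Omega\,a\,(|\psi'|_2+|\chi'|_2)\big]_2\lesssim[1_\Omega a]_{8/3}+o(\lambda^2).\label{near}
\end{equation}
Since $\partial_xG_{00}=-\lambda\psi_x\chi_x$, Eq.~(\ref{num}) shows that $\sum_nn|P_nG'_{00}|_2^2=\lambda^{-4}[\,|(\psi\chi)'|_2]_2^2$. We have $|\psi_x\chi'_x|_2\lesssim a|\chi_x'|_2+fa_1$, and likewise for $\psi'_x\chi_x$. Equations (\ref{a}) and (\ref{near}) therefore give
\begin{equation}
\sum_nn|P_nY|_2^2\lesssim1.\label{tail}
\end{equation}
The terms with $n>N$ thus have total variance $O(1/N)$, and it suffices to find the limit of each $P_nY$.

The fifth step does this by exploiting oscillations. Let $\Phi$ be an integer combination of distances from lattice points $u_1,\dots,u_n$ to each other and to some further points. Assume that the further points, divided by $l$, converge to distinct limits. Assume also that at most four distances, counted with multiplicity, involve any one $u_i$, and that not all coefficients vanish. If step functions ${\cal A}_\lambda$ converge in $L^1$, then
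\begin{equation}
l^{-3n}\sum_u{\cal A}_\lambda(u/l)\,e^{ik\Phi(u)}\to0.\label{osc}
\end{equation}
To see this, note that the Laplacian of $\Phi$ in some $u_i$ is a nonzero combination of inverse distances. Some component $\Phi_1$ of the gradient in $u_i$ is then nonzero almost everywhere, by real analyticity, and $|k\Phi_1|\le4<2\pi$. The functions $(e^{ik\Phi_1}-1){\cal B}$, with ${\cal B}$ smooth and compactly supported away from coinciding points, are therefore dense in $L^1$. For these, Eq.~(\ref{osc}) follows by shifting $u_i$ by one lattice site.

Call a kernel $l^{-3n/2}{\cal A}_\lambda(u/l)e^{ik\Phi(u)}$ a {\em wave} if ${\cal A}_\lambda$ converges in $L^2$ and $\pm\Phi$ is the length of a path that visits each $u_i$ once. A contraction of two waves is their product summed over some shared variables. It tends to zero in $\ell^2$ whenever the total phase retains a distance that involves a summed variable. Indeed, contraction is a bounded bilinear map on $\ell^2$, so the amplitudes may be taken continuous and compactly supported. Equation (\ref{osc}) then applies for almost all values of the free variables, and dominated convergence completes the argument.

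We now identify the Wick components of $\psi$. Let
\[
\psi^{(j)}_x=(T^jM_{\cdot0})_x=(-\lambda)^j\sum_uM_{xu_1}M_{u_1u_2}\cdots M_{u_j0}:\!\xi_{u_1}\cdots\xi_{u_j}\!:,
\]
and define $\chi_x^{(j)}$ by the corresponding path from $0$ to $x$. If the $\alpha_u$ are Wick polynomials of degree $j-1$, then $|(T\alpha)_x|_2^2\le j\lambda^2\sum_u|M_{xu}|^2|\alpha_u|_2^2$. This has two consequences. First, $|\psi^{(j)}_x|_2\le C_jh(x)$, because $\lambda^2h^2*h^2\lesssim h^2$. Second, $T$ is bounded at each degree in the norm $[\,|\cdot|_2]_4$. In this norm $R=o(\lambda^2)$ by Eq.~(\ref{R}). Applying $P_j$ to Eq.~(\ref{sd}), we find inductively that $P_j\psi-\psi^{(j)}=o(\lambda^2)$. By Eqs.~(\ref{num}) and (\ref{g}), the partial sums $\psi^{\le N}=\sum_{j\le N}\psi^{(j)}$ then obey
\begin{equation}
\big[\,|\psi-\psi^{\le N}|_2\big]_4\le\big(CN^{-1/2}+o(1)\big)\lambda^2.
\end{equation}

Consider next the product $\psi_x\chi_x$ in the region $|x|\ge\epsilon l$, where $[a]_4\le C_\epsilon\lambda^2$. By Eq.~(\ref{hyp}), replacing $P_n(\psi\chi)$ by $P_n(\psi^{\le N}\chi^{\le\tilde N})$ causes an error, in the norm $[\,|\cdot|_2]_2$, of at most
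\[
\big(C_{n,\epsilon}N^{-1/2}+C_{n,\epsilon,N}\tilde N^{-1/2}+o(1)\big)\lambda^4.
\]
By Wick's theorem, $\psi^{(i)}_x\chi^{(j)}_x$ is the Wick product plus finitely many contraction terms. By Eqs.~(\ref{h}) and (\ref{ray}), the kernels of $l\psi^{(i)}_x$ and $l\chi^{(j)}_x$ are waves. Their amplitudes converge in $L^4(dX;L^2(dU))$, where $X=x/l$ and $|X|\ge\epsilon$. The contraction argument thus applies with $X$ as one more free variable. Both factors are retarded, so all distances enter the phase with a positive sign, and every contraction term is $o(\lambda^4)$. Letting $\lambda\to0$, then $\tilde N\to\infty$, and then $N\to\infty$, we conclude that
\[
Z_x=P_n(\psi_x\chi_x)-\sum_{i+j=n}:\!\psi_x^{(i)}\chi_x^{(j)}\!:
\]
is $o(\lambda^4)$ in this region. It is also $O(\lambda^4)$ locally uniformly in $\zeta$, so Cauchy's formula gives $Z'=o(\lambda^2)$ there.

Put $F_n=\psi_0^{(n)}$. Then $\partial_x(P_{n+1}G_{00}-F_{n+1})=-\lambda Z_x$, and Eq.~(\ref{num}) gives
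\[
(n+1)\,|P_{n+1}G'_{00}-F'_{n+1}|_2^2=\lambda^{-4}\big[\,|Z'|_2\big]_2^2.
\]
By Eq.~(\ref{ray}), the kernel of $4\pi vF_n'$ is a wave. Its phase is the perimeter of the polygon $0,u_1,\dots,u_n,0$, and its limiting amplitude is
\begin{equation}
i(-1)^n(4\pi)^{-n/2}\,{\cal L}\,e^{(i\zeta+i\mu-1/2){\cal L}+ib\cdot S}\prod_{j=0}^nr_j^{-1}.\label{amp}
\end{equation}
The convergence is dominated in $L^2$, because the differentiated segment is bounded and the other $n$ segments can serve as integration variables. The region $|x|<\epsilon l$ therefore contributes little to the gradient of $F'_{n+1}$ when $\epsilon$ is small. The same holds for $P_{n+1}G_{00}'$ by Eqs.~(\ref{hyp}) and (\ref{near}). Indeed, for this region Eq.~(\ref{a}) with $8/3<q<3$ gives $[1_\Omega a]_{8/3}\lesssim\epsilon^c\lambda^2$ for some $c>0$. Letting $\epsilon\to0$, we obtain
\begin{equation}
|P_nY-4\pi vF'_n|_2\to0\qquad\hbox{for every }n\ge1.
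\end{equation}

The covariance of two such terms is a sum of full contractions over all permutations of the $n$ vertices. Without complex conjugation the two perimeters add, and the limit is zero. With conjugation they cancel only if the two polygons have the same edges, which leaves the identity and the reversal. By Eq.~(\ref{amp}), these contribute $2\Psi_n(s,b_1-b_2)$ and $2\Psi_n(s,b_1+b_2)$. For $n=1$ the two permutations coincide and are counted once. Summing over $n$ gives the covariance (\ref{main}).

For the distribution we use the fourth-moment theorem \cite{nua}. It states that a finite family of real homogeneous Wick polynomials converges to a Gaussian family if the covariances converge and all partial self-contractions of the symmetrized kernels tend to zero in $\ell^2$. In a partial contraction, the path $u_1,\dots,u_n$ of the first factor has an edge joining a summed vertex to a free one. That free vertex does not occur in the second factor, so the edge cannot cancel and the contraction tends to zero. The theorem therefore applies to the real and imaginary parts of the $F_n'$. Equation (\ref{tail}) extends the Gaussian limit and the covariance to $Y$. It also bounds $\langle|Y|^2\rangle$ locally uniformly in $\zeta$, which gives tightness in the space of analytic functions. This completes the proof.

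We now discuss what the result implies for tunneling spectra. For $s\to0$ at fixed argument, $1-\Pi\simeq s+q^2/3$, and Eq.~(\ref{zero}) gives $\Psi(s,0)\simeq(3\sqrt3/8)s^{-3/2}$. The normalized real part of this expression is the 3D correlation function of Refs.~\cite{fal,kon}, which is thus recovered as a limiting case. For general $s$, rescaling the $U_j$ in Eq.~(\ref{psi}) shows that
\begin{equation}
\Psi(s,0)=\frac1{1+s}+\frac{\pi^2}{8(1+s)^2}+\sum_{n\ge3}\frac{c_n}{(1+s)^n},\qquad c_n>0.\label{ser}
\end{equation}
At $\gamma\tau=1$ the first two terms alone give $0.81$, which already exceeds the diffusive value $0.65$. For a broad spectrometer, the correlation function becomes a Lorentzian of half width $\gamma+1/\tau$.

The field dependence accounts for two observations of Ref.~\cite{sch}. First, $\Psi$ depends only on $|b|$, so the correlation field is isotropic. Second, the variance of $\nu'/\nu_0'$ is $\Psi(s,0)+\Psi(s,2b)-1/(1+s)$ with $s=\gamma\tau$, and this has a strict maximum at $b=0$. For $n\ge2$ each component of the area has a probability density, so $\Psi(s,b)\to1/(1+s)$ as $|b|\to\infty$. It follows that
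\begin{equation}
\frac{{\rm var}\,\nu'\,|_{b=0}}{{\rm var}\,\nu'\,|_{b\to\infty}}=2-\kappa,\qquad\kappa=\frac1{(1+\gamma\tau)\Psi(\gamma\tau,0)}.
\end{equation}
By Eq.~(\ref{ser}), $\kappa$ increases strictly from $0$ to $1$ with $\gamma\tau$. As in coherent backscattering \cite{akk}, the deficit arises because a singly scattered path has no distinct time-reversed partner. Such a path also encloses no flux. Accordingly, Eq.~(\ref{main}) shows that $\kappa$ is the correlation coefficient of two traces recorded at fields with $|b_1\pm b_2|\to\infty$. The variance ratio and this residual correlation add up to two for every $\gamma\tau$, a relation with no adjustable parameter.

The amplitude of the current fluctuations follows by integrating $Y$ over $\zeta$. Differences of $\delta\nu/\nu_0$ over energies of order $1/\tau$ equal $(kl)^{-1}{\rm Im}\int Yd\zeta$. They are asymptotically Gaussian, with a variance of the order $(kl)^{-2}$ estimated in Ref.~\cite{sch}. The LDOS itself fluctuates more strongly from sample to sample. Since $\|af\|_2\to0$, Eq.~(\ref{num}) gives $\delta G_{00}=-\lambda\sum_xM^0(x)^2\xi_x+o(\lambda)$ in mean square, with $M^0$ taken at $E+i0$. This is the known short-distance contribution, of variance proportional to $1/kl$ \cite{sha}. It is independent of $\zeta$ and $b$ and only offsets the current plateau.

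The theorem concerns noninteracting electrons and a point spectrometer in an infinite conductor. It does not include reflection from the tunnel barrier, and it describes fluctuations about the mean slope rather than that slope itself. The limit $\lambda\to0$ is taken at fixed $\gamma\tau$ and $b$, so Landau quantization plays no role. We have not estimated the rate of convergence.

In summary, we derived the full limiting distribution of the LDOS fine structure of a weakly disordered 3D conductor from its Hamiltonian. The differential conductance of a local spectrometer is a Gaussian function of bias and magnetic field. Its correlations are given exactly by closed random flights of all lengths, from single backscattering to diffusion.

\end{document}
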